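\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\CO}{\mathrm{C}(\overline{\Omega})}
\newcommand{\apply}[2]{\langle #1,#2\rangle}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator*{\osc}{osc}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Quasilinear Robin Problems via One Comparison Estimate]{Quasilinear Robin Problems on Lipschitz Domains via One Comparison Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

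\begin{document}
\begin{abstract}
We give a short proof of Nittka's theorems on quasilinear Robin problems on Lipschitz domains: weak solutions of the elliptic problem are H\"older continuous up to the boundary, and the parabolic problem is well-posed in $\CO$. Both follow from one estimate for the amount by which a solution can exceed a barrier. The proof uses no interior regularity theorem, no reflection and no De Giorgi or Moser iteration, and it treats all $p\in(1,\infty)$ at once. The parabolic theorem is obtained under the original hypotheses. The elliptic theorem needs a correction for $p<N$: we show that it fails at three of the stated integrability exponents, and prove it for all larger ones.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$ be a bounded Lipschitz domain with outer normal $\nn$, let $1<p<\infty$ and let $\omega\ge0$. We study the weak solutions $u\in W^{1,p}(\Omega)$ of
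\begin{equation}\label{eq:ell}
\left\{\begin{aligned}
-\divi A(x,u,\nabla u)+B(x,u,\nabla u)+\omega u&=f-\divi F&&\text{on }\Omega,\\
A(x,u,\nabla u)\cdot\nn+h(x,u)&=g+F\cdot\nn&&\text{on }\partial\Omega.
\end{aligned}\right.
\end{equation}
The coefficients are measurable and obey
\begin{equation}\label{eq:str}
\begin{aligned}
z\cdot A(x,u,z)&\ge\nu|z|^p-\psi_1(x)(|u|^p+1),\\
|A(x,u,z)|&\le\mu|z|^{p-1}+\psi_2(x)(|u|^{p-1}+1),\\
|B(x,u,z)|&\le\psi_3(x)|z|^{p-1}+\psi_1(x)(|u|^{p-1}+1),\\
|h(x,u)|&\le\psi_4(x)(|u|^{p-1}+1)
\end{aligned}
\end{equation}
with $0<\nu\le\mu$ and $\psi_i\ge0$. For some finite $q>N$ with $q\ge p$ we require
\begin{gather}
\psi_1\in L^{\frac qp}(\Omega),\quad\psi_2\in L^{\frac s{p-1}}(\Omega),\quad\psi_3\in L^q(\Omega),\quad\psi_4\in L^{\frac{q-1}{p-1}}(\partial\Omega),\label{eq:int}\\
f\in L^{\frac qp}(\Omega),\quad F\in L^{\frac q{p-1}}(\Omega;\R^N),\quad g\in L^{\frac{q-1}{p-1}}(\partial\Omega).\label{eq:data}
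\end{gather}
Here either $s=q$, or $s=N>p$, which we call the \emph{borderline case}. We prove that every weak solution lies in $\CO$, and that for $s=q$ it satisfies a H\"older estimate on $\overline\Omega$ (Theorem~\ref{thm:ell}).

We then consider, for monotone coefficients and $0\le\beta\in L^\infty(\partial\Omega)$, the problem
\begin{equation}\label{eq:par}
\left\{\begin{aligned}
u_t-\divi a(x,\nabla u)+b(x,u)&=0&&\text{on }(0,\infty)\times\Omega,\\
\beta u_t+a(x,\nabla u)\cdot\nn+h(x,u)&=0&&\text{on }(0,\infty)\times\partial\Omega,\\
u(0,\cdot)&=u_0.
\end{aligned}\right.
\end{equation}
We show that it is governed by a strongly continuous contraction semigroup on $\CO$, also in the borderline case (Theorem~\ref{thm:par}). The boundary condition is of Robin type if $\beta=0$ and of Wentzell--Robin type if $\beta>0$.

\smallskip

These are the two main results of Nittka~\cite[Theorems~4.4 and~5.7]{Nit}; we refer to the arXiv version throughout. His hypotheses on the $\psi_i$ amount to~\eqref{eq:int} with $s=q=p$ if $p>N$, with $s=q$ close to $N$ if $p=N$, and with $s=N$ and $q$ close to $N$ if $p<N$. We thus recover his parabolic theorem and its Wentzell--Robin variant in full, and his elliptic theorem in full for $p\ge N$.

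For $p<N$ the elliptic theorem of~\cite{Nit} asserts H\"older continuity for $\psi_2,|F|\in L^{N/(p-1)}(\Omega)$ and $g\in L^{(N-1)/(p-1)}(\partial\Omega)$. \emph{In this form it is false.} Each of these three exponents on its own admits a counterexample, for every $p\in(1,N)$; see Examples~\ref{ex:psi} and~\ref{ex:data}. Theorem~\ref{thm:ell} proves the assertion whenever the three exponents are increased by an arbitrarily small amount, which is therefore the best possible correction within the Lebesgue scale.

\smallskip

The proof in~\cite{Nit} transports the equation to a half cube, reflects it, and invokes Serrin's interior theory~\cite{Ser}, which rests on Moser's iteration and the John--Nirenberg lemma. The Robin term requires a further Moser iteration, with separate arguments for $p<N$, $p=N$ and $p>N$. Other treatments of conormal problems, such as~\cite{Kim,HKWZ}, work under different hypotheses and follow the scheme of De Giorgi and Ladyzhenskaya--Ural'tseva~\cite{DG,LU}. The short interior proof of Klaus and Liao~\cite{KL} takes the local supremum estimate from that theory as given.

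Here we test the equation with $(u-\phi)^+$ for a Lipschitz barrier $\phi$, and bound $\sup(u-\phi)$ by a power of the measure of $\{u>\phi\}$. This one estimate is used three times. A constant barrier shows that $u$ is bounded. A barrier made from a cut-off function shows that the oscillation decays. Finally, the right hand side of the resolvent equation serves as a barrier to show that the generator is densely defined. The last step replaces the approximation argument of~\cite[Proposition~5.4]{Nit}, which uses the critical exponent for $F$. The elliptic proof quotes only basic facts about Sobolev spaces. The parabolic proof adds the theorems of Minty--Browder and Crandall--Liggett.

The ingredients have a long history. The differential inequality in Proposition~\ref{prop:key} is that of Hartman--Stampacchia~\cite{HS} and~\cite[Chapter~2, Lemma~5.1]{LU}, and the use of thin layers in Proposition~\ref{prop:osc} is De Giorgi's~\cite{DG}. Closest in spirit is Tilli~\cite{Til}, who replaced the iteration by a differential inequality in the interior theory of linear equations. We claim no priority for that idea, nor for truncation at non-constant levels, for which see also~\cite{CCV}. The semigroup framework is taken from~\cite{Nit}, which follows~\cite{AMPR} for dynamic boundary conditions. Our contribution is the reduction of both theorems to one estimate, together with the counterexamples.

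\smallskip

Section~\ref{sec:not} collects the facts on Sobolev spaces, and Section~\ref{sec:comp} contains the comparison estimate. We apply it to elliptic problems in Section~\ref{sec:ell} and to parabolic problems in Section~\ref{sec:par}.

\section{Notation and preliminaries}\label{sec:not}

As in~\cite{Nit}, the bounded open set $\Omega$ is called a \emph{Lipschitz domain} if each boundary point has a neighborhood $U$ and a bi-Lipschitz map of $U$ onto $(-1,1)^N$ that takes $U\cap\Omega$ onto $(-1,1)^{N-1}\times(0,1)$. We write $\sigma$ for the surface measure, $\|\cdot\|_t$ and $\|\cdot\|_{1,t}$ for the norms of $L^t(\Omega)$ and $W^{1,t}(\Omega)$, and $p'\coloneqq p/(p-1)$. Sobolev functions are evaluated on $\partial\Omega$ through their traces, but level sets such as $\{v>0\}$ are subsets of $\Omega$. Suprema, infima and oscillations of measurable functions are essential ones. We put $\Omega_r=\Omega_r(x_0)\coloneqq\{x\in\Omega:|x-x_0|<r\}$.

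Conditions~\eqref{eq:str} and~\eqref{eq:int} are in force throughout. Lowering $q$ in the borderline case, we may assume that $q/p\le s/(p-1)$. Constants depend only on $\Omega$, $p$, $q$, $\nu$, $\mu$ and upper bounds for the norms in~\eqref{eq:int}, unless a subscript indicates otherwise. We abbreviate
\[
\vartheta\coloneqq\frac1p-\frac1q\ge0,\qquad\gamma\coloneqq\frac1N-\frac1q>0,\qquad
\dx\pi\coloneqq(1+\psi_1+\psi_3^p)\,\dx x+\psi_4\,\dx\sigma,
\]
so that $\pi$ is a finite measure on $\overline\Omega$.

The standard density, embedding and trace theorems carry over from the half cube to $\Omega$ through the charts. In particular $W^{1,1}(\Omega)\subset L^{N/(N-1)}(\Omega)$, and for $1<t\le q$ the maps
\begin{equation}\label{eq:emb}
W^{1,t}(\Omega)\to L^{\frac{tq}{q-t}}(\Omega)\qquad\text{and}\qquad W^{1,t}(\Omega)\to L^{\frac{t(q-1)}{q-t}}(\partial\Omega)
\end{equation}
are compact, because $q>N$ makes the exponents subcritical. An exponent with denominator zero is read as $\infty$.

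\begin{lemma}\label{lem:small}
Let $v\in W^{1,p}(\Omega)$ and $E\coloneqq\{v\ne0\}$. Then
\[
\int|v|^p\,\dx\pi\le c\|v\|_{1,p}^p\qquad\text{and}\qquad\int_{\partial\Omega}\psi_4|v|\le c|E|^{(p-1)\vartheta}\|v\|_{1,p}.
\]
For each $\delta>0$ there is $m_\delta>0$ such that the first inequality holds with $\delta$ in place of $c$ whenever $|E|\le m_\delta$.
\end{lemma}
\begin{proof}
Let $[v]$ be the sum of the norms of $v$ in the two target spaces of~\eqref{eq:emb} for $t=p$. H\"older's inequality gives $\int|v|^p\,\dx\pi\le c[v]^p\le c\|v\|_{1,p}^p$. If $\|v_n\|_{1,p}=1$ and $|\{v_n\ne0\}|\to0$, then $v_n\to0$ in $L^1(\Omega)$, hence weakly in $W^{1,p}(\Omega)$, and so $[v_n]\to0$ by compactness. This proves the last claim.

For the second inequality take $t\coloneqq q/(q-p+1)\in(1,p]$ in~\eqref{eq:emb}. The boundary exponent is then $\frac{q-1}{q-p}$, which is conjugate to that of $\psi_4$. Hence $\int_{\partial\Omega}\psi_4|v|\le c\|v\|_{1,t}\le c|E|^{1/t-1/p}\|v\|_{1,p}$, and $\frac1t-\frac1p=(p-1)\vartheta$.
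\end{proof}

We also need Poincar\'e's inequality in a local form.

\begin{lemma}\label{lem:poin}
There are $r_0>0$ and $\kappa\in(0,\frac12]$ such that for all $x_0\in\Omega$, $r\le r_0$ and $v\in W^{1,1}(\Omega)$
\[
\int_{\Omega_{\kappa r}}\int_{\Omega_{\kappa r}}|v(x)-v(y)|\,\dx x\,\dx y\le cr^{N+1}\int_{\Omega_{r/2}}|\nabla v|.
\]
\end{lemma}
\begin{proof}
On a bounded convex open set $C$, integration along segments gives the usual inequality $\int_C\int_C|v(x)-v(y)|\le2^N\operatorname{diam}(C)\,|C|\int_C|\nabla v|$. Cover $\overline\Omega$ by finitely many open sets $U$ with $L$-bi-Lipschitz charts $\Phi$ for which $\Phi(U\cap\Omega)$ is convex. Choose $r_0$ so that each $\Omega_{r_0}(x_0)$ lies in one such $U$. The set $C\coloneqq\{y\in\Phi(U\cap\Omega):|y-\Phi(x_0)|<r/(2L)\}$ is convex, and $\Omega_{\kappa r}\subset\Phi^{-1}(C)\subset\Omega_{r/2}$ for $\kappa\coloneqq1/(2L^2)$. Apply the inequality to $v\circ\Phi^{-1}$ on $C$.
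\end{proof}

For $u,\eta\in W^{1,p}(\Omega)$ we write
\[
\apply{\cA u}{\eta}\coloneqq\int_\Omega A(x,u,\nabla u)\cdot\nabla\eta+\int_\Omega B(x,u,\nabla u)\,\eta+\int_{\partial\Omega}h(x,u)\,\eta,
\]
where the compositions are understood to be measurable. H\"older's inequality, Lemma~\ref{lem:small} and the embedding $W^{1,p}(\Omega)\subset L^{ps/(s-p)}(\Omega)$ show that
\begin{equation}\label{eq:bdd}
|\apply{\cA u}{\eta}|\le c\bigl(1+\|u\|_{1,p}^{p-1}\bigr)\|\eta\|_{1,p}.
\end{equation}
A \emph{weak solution} of~\eqref{eq:ell} is a function $u\in W^{1,p}(\Omega)$ with
\[
\apply{\cA u}{\eta}+\omega\int_\Omega u\eta=\int_\Omega(f\eta+F\cdot\nabla\eta)+\int_{\partial\Omega}g\eta
\]
for all $\eta\in\mathrm C^\infty(\overline\Omega)$, and hence, by approximation, for all bounded $\eta\in W^{1,p}(\Omega)$. The coefficients $-A(x,-u,-z)$, $-B(x,-u,-z)$ and $-h(x,-u)$ again satisfy~\eqref{eq:str}. Each upper estimate for $u$ therefore has a counterpart for $-u$, and we refer to this as \emph{symmetry}.

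\section{The comparison estimate}\label{sec:comp}

In the next proposition one should think of $w$ as the part of $u$ above a barrier. Then $u-w$ coincides with the barrier on $\{w>0\}$, and their gradients agree almost everywhere on that set.

\begin{proposition}\label{prop:key}
There are constants $m_0>0$ and $c$ with the following property. Let $u,w\in W^{1,p}(\Omega)$, where $w\ge0$ and $E\coloneqq\{w>0\}$ has measure at most $m_0$, and suppose that
\begin{equation}\label{eq:sub}
\apply{\cA u}{(w-k)^+}\le0\qquad\text{for all }k\ge0.
\end{equation}
Let $G\ge0$ be a measurable function with $|A(x,u,\nabla u)|\le\mu|\nabla u|^{p-1}+G$. Put $\phi\coloneqq u-w$, and let $\Lambda\ge1$ be such that
\begin{equation}\label{eq:Lambda}
|\phi|\le\Lambda\ \text{ on }E\qquad\text{and}\qquad\bigl\||\nabla\phi|^p+G|\nabla\phi|\bigr\|_{L^{q/p}(E)}\le\Lambda^p.
\end{equation}
Then
\[
\|w\|_{1,p}\le c\Lambda|E|^\vartheta\qquad\text{and}\qquad\|w\|_\infty\le c\Lambda|E|^\gamma.
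\]
\end{proposition}
\begin{proof}
The function $\min\{w,(|\phi|-\Lambda)^+\}$ vanishes, and so does its trace. Hence $|u|\le\Lambda+w$ wherever $w>0$, both in $\Omega$ and on $\partial\Omega$. On $E$ we insert $\nabla w=\nabla u-\nabla\phi$ and use~\eqref{eq:str} and Young's inequality to get
\begin{align*}
A\cdot\nabla w+Bw
&\ge\nu|\nabla u|^p-|\nabla u|^{p-1}\bigl(\mu|\nabla\phi|+\psi_3w\bigr)-G|\nabla\phi|-4\psi_1(\Lambda+w)^p\\
&\ge2^{-p}\nu|\nabla w|^p-c\bigl(|\nabla\phi|^p+G|\nabla\phi|+\Lambda^p\psi_1\bigr)-c(\psi_1+\psi_3^p)w^p.
\end{align*}
On $\Omega\setminus E$ both $w$ and $\nabla w$ vanish, and on $\partial\Omega$ we have $hw\ge-c\psi_4(\Lambda^{p-1}w+w^p)$. We integrate and use $\apply{\cA u}{w}\le0$. By~\eqref{eq:Lambda}, H\"older's inequality and Lemma~\ref{lem:small},
\[
\|w\|_{1,p}^p\le c\bigl(\Lambda|E|^\vartheta\bigr)^p+c\bigl(\Lambda|E|^\vartheta\bigr)^{p-1}\|w\|_{1,p}+c\int w^p\,\dx\pi.
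\]
If $m_0$ is small, the last term is at most $\frac12\|w\|_{1,p}^p$ by the same lemma. The first estimate follows.

For $0\le k\le\Lambda$ let $w_k\coloneqq(w-k)^+$ and $E_k\coloneqq\{w>k\}$. Since $u-w_k=\phi+k$ on $E_k$, the first estimate applies to $w_k$ with $2\Lambda$ in place of $\Lambda$. The embedding $W^{1,1}(\Omega)\subset L^{N/(N-1)}(\Omega)$ now gives
\[
y(k)\coloneqq\int_\Omega w_k\le c|E_k|^{\frac1N}\|w_k\|_{1,1}\le c|E_k|^{\frac1N+1-\frac1p}\|w_k\|_{1,p}\le c_1\Lambda|E_k|^{1+\gamma}.
\]
The function $y$ is Lipschitz continuous with $y'(k)=-|E_k|$ almost everywhere. As long as $y>0$ and $k\le\Lambda$, we therefore have
\[
\bigl(y^{\frac\gamma{1+\gamma}}\bigr)'\le-\tfrac\gamma{1+\gamma}(c_1\Lambda)^{-\frac1{1+\gamma}},\qquad\text{while}\qquad y(0)^{\frac\gamma{1+\gamma}}\le(c_1\Lambda)^{\frac\gamma{1+\gamma}}|E|^\gamma.
\]
Decrease $m_0$ so that $k_1\coloneqq\frac{1+\gamma}\gamma c_1\Lambda|E|^\gamma\le\Lambda$. Then $y(k_1)=0$, that is, $w\le k_1$.
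\end{proof}

Constant barriers give a global bound.

\begin{corollary}\label{cor:bdd}
Let $u\in W^{1,p}(\Omega)$ and $k_0\ge0$. If
\[
\apply{\cA u}{(u-k)^+}\le0\le\apply{\cA u}{(-u-k)^+}\qquad\text{for all }k\ge k_0,
\]
then $\|u\|_\infty\le c(1+k_0+\|u\|_1)$.
\end{corollary}
\begin{proof}
Take $\Lambda\coloneqq1+k_0+\|u\|_1/m_0$ and $w\coloneqq(u-\Lambda)^+$. Then $|E|\le m_0$ by Chebyshev's inequality. On $E$ we have $\phi=\Lambda$ and $\nabla\phi=0$, so~\eqref{eq:Lambda} holds for any $G$. Thus $u\le c\Lambda$, and $-u\le c\Lambda$ by symmetry.
\end{proof}

\section{Elliptic Robin problems}\label{sec:ell}

We decrease the radius $r_0$ of Lemma~\ref{lem:poin} so that $r_0\le1$ and balls of radius $r_0$ have volume at most $m_0$. The effect of the lower order terms at scale $r$ is measured by
\[
\rho(r)\coloneqq r^{1-\frac Nq}+r^{1-\frac Ns}\sup_{x_0\in\Omega}\|\psi_2\|_{L^{s/(p-1)}(\Omega_r(x_0))}^{1/(p-1)}.
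\]
This function is nondecreasing. If $s=q$, then $\rho(r)\le cr^{1-N/q}$. In the borderline case we still have $\rho(r)\to0$ as $r\to0$, by absolute continuity of the integral.

\begin{lemma}\label{lem:local}
Let $u\in W^{1,p}(\Omega)$ satisfy $\cA u=0$ and $|u|\le1$. Let $x_0\in\Omega$, $r\le r_0$ and $t\ge\rho(r)$. Suppose that $u\le M$ on $\Omega_r$, and put $S\coloneqq\Omega_r\cap\{u>M-t\}$. Then
\[
\|\nabla u\|_{L^p(S\cap\Omega_{r/2})}\le ct\,r^{\frac Np-1}\qquad\text{and}\qquad\sup_{\Omega_{r/2}}u\le M-t+ct\Bigl(\frac{|S|}{r^N}\Bigr)^\gamma.
\]
\end{lemma}
\begin{proof}
Let $\zeta(x)\coloneqq\min\{1,(2-2|x-x_0|/r)^+\}$ and
\[
w\coloneqq\min\{(u-M+t\zeta)^+,t\zeta\}\in W^{1,p}(\Omega).
\]
This function equals $(u-M+t\zeta)^+$ on $\Omega_r$ and vanishes elsewhere. Hence $E\subset S$, and on $E$ we have $\phi=M-t\zeta$ and $|\nabla\phi|\le2t/r$. We take $G\coloneqq2\psi_2$. H\"older's inequality and $t\ge\rho(r)$ give
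\[
\|\psi_2\|_{L^{q/p}(\Omega_r)}\le cr^{\frac{Np}q-\frac{N(p-1)}s}\|\psi_2\|_{L^{s/(p-1)}(\Omega_r)}\le cr^{\frac{Np}q}(t/r)^{p-1}.
\]
Moreover, $|\phi|\le|u|+w\le1+t\le2tr^{N/q-1}$. So~\eqref{eq:Lambda} holds with $\Lambda\coloneqq ctr^{N/q-1}=ctr^{-N\gamma}$. Since $w=(u-M+t)^+$ on $\Omega_{r/2}$, both claims follow from Proposition~\ref{prop:key}.
\end{proof}

\begin{proposition}\label{prop:osc}
There are constants $\tau,\theta\in(0,1)$ and $c$ such that every $u\in W^{1,p}(\Omega)$ with $\cA u=0$ and $|u|\le1$ satisfies
\[
\osc_{\Omega_{\tau r}}u\le\max\Bigl\{\theta\osc_{\Omega_r}u,\;c\rho(r)\Bigr\}\qquad\text{for all }x_0\in\Omega\text{ and }r\le r_0.
\]
\end{proposition}
\begin{proof}
Let $M$ and $m$ be the supremum and infimum of $u$ on $\Omega_r$, and let $d\coloneqq M-m$. Let $n$ be a large integer, to be fixed below independently of $u$, $x_0$ and $r$. We may assume that $d\ge2^{n+1}\rho(r)$. The $n$ layers
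\[
D\coloneqq\Omega_{r/2}\cap\{M-2t<u<M-t\},\qquad t=2^{-2}d,\dots,2^{-n-1}d,
\]
are disjoint. We fix one with $|D|\le cr^N/n$, and note that $\rho(r)\le t\le d/4$.

The function $v\coloneqq\min\{(u-M+2t)^+,t\}$ equals $t$ on $S_+\coloneqq\Omega_{\kappa r}\cap\{u>M-t\}$ and vanishes on $S_-\coloneqq\Omega_{\kappa r}\cap\{u<m+t\}$. Lemma~\ref{lem:poin} and the gradient estimate of Lemma~\ref{lem:local}, with $2t$ in place of $t$, yield
\[
t\,|S_+|\,|S_-|\le cr^{N+1}\int_D|\nabla u|\le cr^{N+1}|D|^{\frac1{p'}}\,t\,r^{\frac Np-1}\le ct\,r^{2N}n^{-\frac1{p'}}.
\]
So one of the sets $S_\pm$ has measure at most $cr^Nn^{-1/(2p')}$. If it is $S_+$, we apply Lemma~\ref{lem:local} on $\Omega_{\kappa r}$ and find, for $n$ large enough, that
\[
u\le M-t+ct\,n^{-\frac\gamma{2p'}}\le M-\frac t2\qquad\text{on }\Omega_{\kappa r/2}.
\]
If it is $S_-$, then $u\ge m+t/2$ on $\Omega_{\kappa r/2}$ by symmetry. The claim follows with $\tau\coloneqq\kappa/2$ and $\theta\coloneqq1-2^{-n-2}$.
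\end{proof}

The elliptic theorem now only requires a normalization. The norms of $f$, $F$ and $g$ are those of the spaces in~\eqref{eq:data}.

\begin{theorem}\label{thm:ell}
Let $\Omega$ be a bounded Lipschitz domain, and assume~\eqref{eq:str}, \eqref{eq:int} and~\eqref{eq:data}. Let $u$ be a weak solution of~\eqref{eq:ell} with $\omega\ge0$, and put
\[
K\coloneqq1+\|u\|_1+\bigl(\|f\|+\|F\|+\|g\|\bigr)^{\frac1{p-1}}.
\]
Then $u\in\CO$ and $\|u\|_\infty\le cK$. If $s=q$, then moreover
\[
\|u\|_{\mathrm C^{0,\alpha}(\overline\Omega)}\le c\bigl(K+(\omega K)^{\frac1{p-1}}\bigr).
\]
The constants $\alpha\in(0,1)$ and $c$ do not depend on $u$, $f$, $F$, $g$ or $\omega$.
\end{theorem}
\begin{proof}
Let $L\ge1$ be so large that the functions $(\hat f,\hat F,\hat g)\coloneqq L^{1-p}(f,F,g)$ have norms at most $1$. Then $v\coloneqq u/L$ solves~\eqref{eq:ell} with right hand side zero, with $L^{2-p}\omega$ in place of $\omega$, and with the coefficients
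\[
L^{1-p}A(x,Lv,Lz)-\hat F,\qquad L^{1-p}B(x,Lv,Lz)-\hat f,\qquad L^{1-p}h(x,Lv)-\hat g.
\]
By Young's inequality these satisfy~\eqref{eq:str} with $\nu/2$, $\mu$ and the functions $\psi_1+|\hat f|+c|\hat F|^{p'}$, $\psi_2+|\hat F|$, $\psi_3$ and $\psi_4+|\hat g|$, whose norms in~\eqref{eq:int} are at most $c$. Let $\hat\cA$ be the corresponding operator.

First take $L\coloneqq K$. For $k\ge0$ we test with $\min\{(\pm v-k)^+,j\}$, discard the term containing $\omega$, which has the favorable sign, and let $j\to\infty$. This shows that $\pm\apply{\hat\cA v}{(\pm v-k)^+}\le0$. Corollary~\ref{cor:bdd} gives $\|v\|_\infty\le c$, that is, $\|u\|_\infty\le cK$.

We may now regard $u$ as a solution of~\eqref{eq:ell} with $0$ in place of $\omega$ and $f-\omega u$ in place of $f$. Normalize this problem with $L\coloneqq c(K+(\omega K)^{1/(p-1)})$, where $c$ is large. Then $\hat\cA v=0$ and $|v|\le1$. By Proposition~\ref{prop:osc}, the nondecreasing function $\chi(r)\coloneqq\sup_{x_0\in\Omega}\osc_{\Omega_r(x_0)}v\le2$ satisfies
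\[
\chi(\tau r)\le\max\{\theta\chi(r),c\rho(r)\}\qquad(r\le r_0),
\]
where $\rho$ is formed with $\psi_2+|\hat F|$. Letting $r\to0$ we get $\chi(0+)\le\theta\chi(0+)$, so $\chi(0+)=0$. Hence $v$ has a uniformly continuous representative, which extends to $\overline\Omega$. If $s=q$, choose $\alpha\in(0,1-N/q]$ with $\tau^\alpha\ge\theta$. Then $\rho(r)\le cr^\alpha$, and induction gives $\chi(\tau^jr_0)\le c\tau^{j\alpha}$ for all $j\ge0$. Thus $\|v\|_{\mathrm C^{0,\alpha}(\overline\Omega)}\le c$.
\end{proof}

The next two examples show that H\"older continuity is lost if $q$ is replaced by $N$ in the exponent of any one of $\psi_2$, $F$ and $g$. They are not used in the proofs. In both we let $1<p<N$.

\begin{example}\label{ex:psi}
Let $\Omega\coloneqq\{|x|<e^{-p'}\}$. Write $r\coloneqq|x|$, $\ell\coloneqq\log(1/r)>p'$, $\xi\coloneqq x/r$ and $T\coloneqq e_1-\xi_1\xi$. Then $T\perp\xi$, $\xi_1^2+|T|^2=1$ and $\divi T=-(N-1)\xi_1/r$. With $P(r)\coloneqq(r\ell)^{1-p}$ we define
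\[
u\coloneqq\ell^{-p'}\xi_1\qquad\text{and}\qquad X\coloneqq(N-1)Pe_1+rP'T.
\]
The function $u$ is not H\"older continuous at the origin. We compute
\[
\nabla u=\frac{\ell^{-p'}}r\Bigl(\frac{p'}\ell\xi_1\xi+T\Bigr),\qquad X=P\Bigl((N-1)\xi_1\xi+\Bigl(N-p+\frac{p-1}\ell\Bigr)T\Bigr).
\]
Thus $u\in W^{1,p}(\Omega)$, and $|X|+|\nabla u|^{p-1}\le cP\in L^{N/(p-1)}(\Omega)$. We have $\divi X=0$ away from the origin, and hence weakly in $\Omega$ because $r^{N-1}P\to0$. Since $p+p'=pp'$,
\[
X\cdot\nabla u>(N-p)\,r^{-p}\ell^{-p-p'}\ge(N-p)|\nabla u|^p.
\]
So $W\coloneqq X-(N-p)|\nabla u|^{p-2}\nabla u$ satisfies $W\cdot\nabla u>0$, and we can set
\[
A(x,z)\coloneqq(N-p)|z|^{p-2}z+\min\Bigl\{1,\frac{(W(x)\cdot z)^+}{W(x)\cdot\nabla u(x)}\Bigr\}W(x).
\]
This coefficient is continuous and monotone in $z$. It satisfies~\eqref{eq:str} with $\nu=\mu=N-p$, $\psi_1=0$ and $\psi_2=|W|\in L^{N/(p-1)}(\Omega)$. As $A(x,\nabla u)=X$, the function $u$ solves~\eqref{eq:ell} with the bounded function $h\coloneqq-X\cdot\nn$ and with $B$, $\omega$, $f$, $F$ and $g$ equal to zero.
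\end{example}

\begin{example}\label{ex:data}
On the cone $\Omega\coloneqq\{(x',x_N):|x'|<x_N<1/e\}$ consider $u\coloneqq1/\log(1/x_N)$. This function lies in $W^{1,p}(\Omega)$ and is not H\"older continuous. We have $|\nabla u|^{p-2}\nabla u=Q(x_N)e_N$ with $Q(t)\coloneqq(t\log^2t)^{1-p}$. Hence $u$ solves~\eqref{eq:ell} for $A=|z|^{p-2}z$ and $F\coloneqq Qe_N\in L^{N/(p-1)}(\Omega;\R^N)$, all other terms being zero.

Next, the vector field $Y\coloneqq-\frac{Q'(x_N)}{(N-1)Q(x_N)}(x',0)$ is bounded on $\Omega$. So
\[
A(x,z)\coloneqq|z|^{p-2}\bigl(z+z_NY-(Y\cdot z)e_N\bigr)
\]
satisfies $z\cdot A=|z|^p$ and $|A|\le c|z|^{p-1}$. The field $A(x,\nabla u)=Q\,(e_N+Y)$ is divergence free, and $t^{N-1}Q(t)\to0$ as $t\to0$. Hence $u$ solves~\eqref{eq:ell} with $g\coloneqq Q\,(e_N+Y)\cdot\nn$, all other terms being zero. Finally, $g\in L^{(N-1)/(p-1)}(\partial\Omega)$ because $\int_0^{1/e}t^{-1}|\log t|^{-2(N-1)}\,\dx t<\infty$.
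\end{example}

\section{Parabolic problems}\label{sec:par}

Let $a(x,z)$, $b(x,u)$ and $h(x,u)$ be Carath\'eodory functions such that $A\coloneqq a$, $B\coloneqq b$ and $h$ satisfy~\eqref{eq:str} and~\eqref{eq:int}, the borderline case being allowed. Setting $u=0$ in~\eqref{eq:str}, we see that $z\cdot a\ge\nu|z|^p-\psi_1$ and $|a|\le\mu|z|^{p-1}+\psi_2$. We further assume that
\begin{equation}\label{eq:mon}
(a(x,z_1)-a(x,z_2))\cdot(z_1-z_2)\ge0,\qquad b(x,\cdot)\text{ and }h(x,\cdot)\text{ are nondecreasing}.
\end{equation}

Fix $0\le\beta\in L^\infty(\partial\Omega)$ and let $H\coloneqq L^2(\overline\Omega,\dx x+\beta\,\dx\sigma)$. For Robin boundary conditions this is just $L^2(\Omega)$. The space $\CO$ is continuously and densely embedded in $H$. The space $V\coloneqq W^{1,p}(\Omega)\cap H$ is separable and reflexive, being a closed subspace of $W^{1,p}(\Omega)\times H$. Rellich's theorem gives $\|u\|_p\le c\|\nabla u\|_p+c\|u\|_1$, so $\|\nabla u\|_p+\|u\|_H$ is an equivalent norm on $V$.

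The operator $\cA\colon V\to V'$ is bounded by~\eqref{eq:bdd}, monotone by~\eqref{eq:mon}, and hemicontinuous by dominated convergence. Regarding $H$ as a subspace of $V'$, we denote by $\cA^H$ and $\cA^c$ the restrictions of $\cA$ to
\[
D(\cA^H)\coloneqq\{u\in V:\cA u\in H\},\qquad D(\cA^c)\coloneqq\{u\in V\cap\CO:\cA u\in\CO\}.
\]

We use two classical results. By the Minty--Browder theorem~\cite[\S II.2]{Sho}, a bounded, monotone, hemicontinuous operator $\mathcal B\colon V\to V'$ is surjective if it is coercive, that is, if $\apply{\mathcal Bu}{u}/\|u\|_V\to\infty$ as $\|u\|_V\to\infty$. An operator $\mathcal B$ on a Banach space is \emph{m-accretive} if $(I+\lambda\mathcal B)^{-1}$ is an everywhere defined contraction for all $\lambda>0$. By the Crandall--Liggett theorem~\cite{CL}, the formula
\begin{equation}\label{eq:CL}
S(t)u_0\coloneqq\lim_{n\to\infty}\bigl(I+\tfrac tn\mathcal B\bigr)^{-n}u_0
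\end{equation}
then defines a strongly continuous contraction semigroup on $\overline{D(\mathcal B)}$, said to be generated by $-\mathcal B$.

\begin{lemma}\label{lem:coer}
For $f\in\mathrm C^\infty(\overline\Omega)$ and $u\in V$ we have
\[
\apply{\cA u}{u-f}\ge\frac\nu4\|\nabla u\|_p^p-c_f\bigl(1+\|u-f\|_H\bigr).
\]
\end{lemma}
\begin{proof}
Young's inequality gives $a(x,\nabla u)\cdot\nabla(u-f)\ge\frac\nu2|\nabla u|^p-c_f(1+\psi_1+\psi_2)$. By monotonicity $b(x,u)(u-f)\ge b(x,f)(u-f)\ge-c_f\psi_1|u-f|$, and similarly for $h$. By Lemma~\ref{lem:small},
\[
\int|u-f|\,\dx\pi\le c\|u-f\|_{1,p}\le c_f\bigl(1+\|\nabla u\|_p+\|u-f\|_H\bigr).
\]
Another application of Young's inequality completes the proof.
\end{proof}

\begin{proposition}\label{prop:acc}
The operators $\cA^H$ and $\cA^c$ are m-accretive on $H$ and $\CO$, respectively, and their resolvents agree on $\CO$.
\end{proposition}
\begin{proof}
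Let $\lambda>0$. Lemma~\ref{lem:coer} with $f=0$ shows that $I+\lambda\cA\colon V\to V'$ is coercive. So for every $f\in H$ there is $u\in V$ with
\begin{equation}\label{eq:res}
\lambda\apply{\cA u}{\eta}=(f-u\mid\eta)_H\qquad\text{for all }\eta\in V.
\end{equation}
Let $u_1$ and $u_2$ be solutions for $f_1$ and $f_2$. Subtracting the equations and testing with $u_1-u_2$, we get $\|u_1-u_2\|_H\le\|f_1-f_2\|_H$. Thus $\cA^H$ is m-accretive.

Now let $f\in\CO$. By~\eqref{eq:res}, Corollary~\ref{cor:bdd} applies with $k_0=\|f\|_\infty$, so $u$ is bounded. Therefore $u$ solves~\eqref{eq:ell} with $\omega=0$ and the bounded right hand sides $(f-u)/\lambda$ on $\Omega$ and $\beta(f-u)/\lambda$ on $\partial\Omega$. Theorem~\ref{thm:ell} gives $u\in\CO$, and hence $u\in D(\cA^c)$.

Finally, for $f_1,f_2\in\CO$ put $\eta\coloneqq(u_1-u_2-\|f_1-f_2\|_\infty)^+\in V$. By~\eqref{eq:res} and~\eqref{eq:mon},
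\[
\|\eta\|_H^2\le\bigl(u_1-u_2-(f_1-f_2)\mid\eta\bigr)_H=-\lambda\apply{\cA u_1-\cA u_2}{\eta}\le0.
\]
So $\eta=0$. Exchanging the indices, we obtain $\|u_1-u_2\|_\infty\le\|f_1-f_2\|_\infty$.
\end{proof}

We come to the third application of the comparison estimate.

\begin{proposition}\label{prop:dense}
The domain $D(\cA^c)$ is dense in $\CO$.
\end{proposition}
\begin{proof}
Let $f\in\mathrm C^\infty(\overline\Omega)$. It suffices to show that $u_\lambda\coloneqq(I+\lambda\cA^c)^{-1}f$ converges to $f$ uniformly as $\lambda\to0$. By~\eqref{eq:res} and Lemma~\ref{lem:coer},
\[
\|u_\lambda-f\|_H^2=-\lambda\apply{\cA u_\lambda}{u_\lambda-f}\le c_f\lambda\bigl(1+\|u_\lambda-f\|_H\bigr),
\]
so $u_\lambda\to f$ in $H$. Fix $\delta\in(0,1)$ and put $w\coloneqq(u_\lambda-f-\delta)^+$. The measure of $E=\{w>0\}$ tends to zero with $\lambda$, and~\eqref{eq:sub} holds by~\eqref{eq:res}. On $E$ we have $\phi=f+\delta$, and we may take $G\coloneqq\psi_2\in L^{q/p}(\Omega)$. Hence~\eqref{eq:Lambda} holds with a number $\Lambda$ that does not depend on $\lambda$. For small $\lambda$, Proposition~\ref{prop:key} yields
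\[
u_\lambda-f\le\delta+c\Lambda|E|^\gamma\le2\delta.
\]
By symmetry also $f-u_\lambda\le2\delta$ for small $\lambda$.
\end{proof}

In particular $D(\cA^H)$ is dense in $H$, so $-\cA^H$ generates a semigroup $(S(t))_{t\ge0}$ on $H$. Following~\cite{Nit}, we call $u(t,\cdot)\coloneqq S(t)u_0$ the \emph{$L^2$-solution} of~\eqref{eq:par}.

\begin{theorem}\label{thm:par}
Let $\Omega$ be a bounded Lipschitz domain and $0\le\beta\in L^\infty(\partial\Omega)$. Let the Carath\'eodory functions $a$, $b$ and $h$ satisfy~\eqref{eq:str}, \eqref{eq:int} and~\eqref{eq:mon}. Then $\cA^c$ is m-accretive and densely defined on $\CO$, and the semigroup generated by $-\cA^c$ is the restriction of $(S(t))_{t\ge0}$. In particular, for $u_0\in\CO$ the $L^2$-solution of~\eqref{eq:par} is continuous on $[0,\infty)\times\overline\Omega$.
\end{theorem}
\begin{proof}
By Propositions~\ref{prop:acc} and~\ref{prop:dense}, the limit~\eqref{eq:CL} for $\mathcal B=\cA^c$ exists in $\CO$ for every $u_0\in\CO$. The resolvents of $\cA^c$ and $\cA^H$ agree on $\CO$, and uniform convergence implies convergence in $H$, so this limit is $S(t)u_0$. Hence $t\mapsto S(t)u_0$ is continuous with values in $\CO$, which gives joint continuity in $(t,x)$.
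\end{proof}

\begin{thebibliography}{99}

\bibitem{AMPR} W.~Arendt, G.~Metafune, D.~Pallara and S.~Romanelli, \emph{The Laplacian with Wentzell--Robin boundary conditions on spaces of continuous functions}, Semigroup Forum \textbf{67} (2003), 247--261.

\bibitem{CCV} L.~Caffarelli, C.~H.~Chan and A.~Vasseur, \emph{Regularity theory for parabolic nonlinear integral operators}, J. Amer. Math. Soc. \textbf{24} (2011), 849--869.

\bibitem{CL} M.~G.~Crandall and T.~M.~Liggett, \emph{Generation of semi-groups of nonlinear transformations on general Banach spaces}, Amer. J. Math. \textbf{93} (1971), 265--298.

\bibitem{DG} E.~De Giorgi, \emph{Sulla differenziabilit\`a e l'analiticit\`a delle estremali degli integrali multipli regolari}, Mem. Accad. Sci. Torino Cl. Sci. Fis. Mat. Nat. (3) \textbf{3} (1957), 25--43.

\bibitem{HS} P.~Hartman and G.~Stampacchia, \emph{On some non-linear elliptic differential-functional equations}, Acta Math. \textbf{115} (1966), 271--310.

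\bibitem{HKWZ} K.~Ho, Y.-H.~Kim, P.~Winkert and C.~Zhang, \emph{The boundedness and H\"older continuity of weak solutions to elliptic equations involving variable exponents and critical growth}, arXiv:2010.15098.

\bibitem{Kim} D.~Kim, \emph{Global regularity of solutions to quasilinear conormal derivative problem with controlled growth}, arXiv:1104.3394.

\bibitem{KL} C.~Klaus and N.~Liao, \emph{A short proof of H\"older continuity for functions in DeGiorgi classes}, Ann. Acad. Sci. Fenn. Math. \textbf{43} (2018), 931--934.

\bibitem{LU} O.~A.~Ladyzhenskaya and N.~N.~Ural'tseva, \emph{Linear and Quasilinear Elliptic Equations}, Academic Press, New York, 1968.

\bibitem{Nit} R.~Nittka, \emph{Quasilinear elliptic and parabolic Robin problems on Lipschitz domains}, arXiv:1104.5125.

\bibitem{Ser} J.~Serrin, \emph{Local behavior of solutions of quasi-linear equations}, Acta Math. \textbf{111} (1964), 247--302.

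\bibitem{Sho} R.~E.~Showalter, \emph{Monotone Operators in Banach Space and Nonlinear Partial Differential Equations}, Math. Surveys Monogr. 49, Amer. Math. Soc., Providence, 1997.

\bibitem{Til} P.~Tilli, \emph{Remarks on the H\"older continuity of solutions to elliptic equations in divergence form}, Calc. Var. Partial Differential Equations \textbf{25} (2006), 395--401.

\end{thebibliography}

\end{document}
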